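\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sqr}{Sq}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\PM}{PM}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\emp}{\varnothing}
\newcommand{\CEP}{\mathsf{C_{=}P}}

\title{Direct Bijections on $m$-level Rook Placements and Hit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group the rows of a board into levels of $m$ rows each, and allow at most one rook in each level and each column. Barrese, Loehr, Remmel, and Sagan gave a bijection between such placements on any two equivalent Ferrers boards. They also matched the hit sets of the boards, using the Involution Principle, and asked for a bijection on hit sets which preserves the statistic $\xi$ of Dworkin and Briggs. We construct one map which does both jobs. It acts on all placements in the surrounding rectangle, preserves a common extension of the $m$-inversion number and $\xi$, avoids the Involution Principle, and takes $O(N^2)$ arithmetic operations for $N$ columns. Next we determine which Ferrers boards have the same $p,q$-rook numbers, and give a bijection preserving both weights for every such pair. Finally we show that rook equivalence of arbitrary boards is $\CEP$-complete. So no polynomial-time bijection works for all boards unless the polynomial hierarchy collapses.
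\end{abstract}

\section{Introduction}
\label{sec:in}

Boards of different shapes can have the same number of placements of $k$ non-attacking rooks for every $k$. For Ferrers boards, Foata and Sch\"utzenberger~\cite{FS70} explained these coincidences by bijections, and Goldman, Joichi, and White~\cite{GJW75} explained them by a product formula. Garsia and Remmel~\cite{GR86} introduced $q$-analogues of the rook and hit numbers, and Dworkin~\cite{Dwo98} and Haglund~\cite{Hag98} found statistics generating the $q$-hit numbers. Loehr and Remmel~\cite{LR09} matched the hit sets of equivalent Ferrers boards by means of the Garsia-Milne Involution Principle~\cite{GM81}. Briggs and Remmel~\cite{BR06} replaced rows by levels of $m$ rows and defined $p,q$-analogues in that setting, and Briggs~\cite{Bri03} extended Dworkin's statistic $\xi$ to $m$-level placements for singleton boards.

The main theorem of Barrese, Loehr, Remmel, and Sagan~\cite[Theorem~12]{BLRS16} provides a bijection between the $m$-level rook placements on any two $m$-level rook equivalent Ferrers boards. Their map preserves the $q$-weight, which is the $m$-inversion number, but not the $p$-weight. Combining it with the Involution Principle, they obtained a bijection between hit sets~\cite[Theorem~24]{BLRS16} which does not preserve $\xi$. No bound on the number of steps is given for either map. They asked for a bijection on hit sets preserving $\xi$, and for a bijective treatment of the full $p,q$-analogue.

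This paper strengthens their theorem and solves both problems. In Section~\ref{sec:main} we define a statistic on all placements in a rectangle containing the board. It equals the $m$-inversion number when every rook is on the board, and equals $\xi$ when every column has a rook. Our main result, Theorem~\ref{main}, is a bijection preserving this statistic and the numbers of rooks on and off the board. It applies to all Ferrers boards, even with their columns permuted, uses no signed sets, and takes a quadratic number of steps. As far as we know, it is new even for $m=1$. The nearest recent work is that of Li and Zheng~\cite{LZ26}, whose insertion bijections concern a different model of the $q$-hit numbers with $m=1$, by descents and a major index.

In Section~\ref{sec:pq} we characterize the Ferrers boards with equal $p,q$-rook numbers and give a second bijection, which preserves both weights whenever this is possible. In Section~\ref{sec:hard} we prove that efficient bijections do not exist for arbitrary boards, unless the polynomial hierarchy collapses. Section~\ref{sec:other} contains a bijective proof of the symmetry of the $q$-hit numbers, the classification of the Ferrers boards with non-negative $p,q$-hit numbers, and two open problems. We spend the rest of this section on terminology.

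Fix a positive integer $m$. A \emph{board} is a finite set of cells $(i,j)$, where the positive integers $i$ and $j$ give the column and the row. \emph{Level $t$} consists of rows $(t-1)m+1,\dots,tm$. An \emph{$m$-level rook placement}, or simply a \emph{placement}, is a set of cells, called rooks, with no two in one column or one level. Let $r_{k,m}(B)$ count the placements of $k$ rooks on $B$. Boards $B$ and $B'$ are \emph{$m$-level rook equivalent} if $r_{k,m}(B)=r_{k,m}(B')$ for all $k$. We let $\chi(P)$ be $1$ if the statement $P$ is true and $0$ otherwise.

Let $\sqr_{N,m}$ be the rectangle with $N$ columns and $N$ levels. Given integers $0\le b_i\le mN$, the \emph{skyline board} $B=(b_1,\dots,b_N)$ consists of the lowest $b_i$ cells in column $i$ of $\sqr_{N,m}$ for each $i$. It is a \emph{Ferrers board} if $b_1\le\dots\le b_N$. Any two Ferrers boards can be put in a common $\sqr_{N,m}$ by adding columns of height zero on the left. Column $i$ is \emph{partial in level $t$} if $(t-1)m<b_i<tm$, and $B$ is a \emph{singleton board} if no level has two partial columns. If $B$ has $l_t$ cells in level $t$, where $1\le t\le N$, then the \emph{shift} of that level is
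$$
\sigma_t=l_t-m(N-t).
$$

\begin{thm}[{\cite[Theorem~26]{BLRS16}}]
\label{factor}
For every Ferrers board $B$ in $\sqr_{N,m}$,
$$
\sum_{k=0}^N r_{k,m}(B)\prod_{j=0}^{N-k-1}(x-jm)=\prod_{t=1}^N(x+\sigma_t).
$$
\end{thm}

Permuting columns changes neither the rook numbers nor the shifts. So two skyline boards in $\sqr_{N,m}$ are $m$-level rook equivalent if and only if they have the same multiset of shifts.

\section{A bijection for rook and hit numbers}
\label{sec:main}

\subsection{Definition of the statistic}

Let $\cP_N$ be the set of all placements on $\sqr_{N,m}$, with any number of rooks. We write $\pi\in\cP_N$ as a word $(y_1,\dots,y_N)$, where $y_i$ is the row of the rook in column $i$, or $0$ if there is none. With respect to a skyline board $B$, column $i$ is a \emph{hit} if $0<y_i\le b_i$, a \emph{miss} if $y_i>b_i$, and \emph{empty} if $y_i=0$. The \emph{type} of $\pi$ is the triple $(k,\mu,e)$ giving the numbers of hits, misses, and empty columns. The placements of type $(k,0,N-k)$ are those counted by $r_{k,m}(B)$. The placements of type $(k,N-k,0)$ form the \emph{hit set} $H^{(m)}_{k,N}(B)$.

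\begin{defn}
\label{xi}
Call a cell \emph{free} if no rook in its level lies in an earlier column. Put $\xi_B(\pi)=\xi_1+\dots+\xi_N$, where $\xi_i$ is defined as follows.
\begin{enumerate}
\item If column $i$ is empty, $\xi_i$ counts its free cells in $B$.
\item If column $i$ is a hit, $\xi_i$ counts its free cells which are in $B$ and above its rook.
\item If column $i$ is a miss, $\xi_i$ counts its free cells which are in $B$ or above its rook, plus $m$ for each empty column to its right.
\end{enumerate}
\end{defn}

When $\mu=0$, this counts the unoccupied cells of $B$ with no rook above them in their column and none to their left in their level. That is the \emph{$m$-inversion number} $\inv_m(\pi)$. When $e=0$, it is the statistic of Dworkin and Briggs, denoted $\xi^m_B$ in~\cite[Section~6.2]{BLRS16}, which we use without requiring $B$ to be singleton.

It will help to have a formula. Let $g_y(z)$ be the number of rows in $\{1,\dots,z\}$ which lie in the same level as row $y$, with $g_0(z)=0$. Then
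$$
F_i(z)=z-\sum_{j<i}g_{y_j}(z)
$$
counts the free cells among the lowest $z$ cells of column $i$. If $e'$ empty columns precede column $i$, then $F_i(mN)=m(N-i+1+e')$. It follows that in all three cases
\begin{equation}
\label{eq:xi}
\xi_i=F_i(b_i)-F_i(y_i)+m(N+e-i+1)\chi(y_i>b_i).
\end{equation}
Also, list the free cells of column $i$ in the \emph{cyclic order} of rows $b_i,b_i-1,\dots,1,mN,\dots,b_i+1$. If column $i$ has a rook and no later column is empty, then $\xi_i$ is the number of cells preceding the rook in this list.

\subsection{Moves on two adjacent columns}

Suppose two adjacent columns of a skyline board have heights $(a,b)$. A \emph{swap} replaces these heights by $(b,a)$. A \emph{transfer} replaces them by $(a',b')$, where $a'+b'=a+b$ and all four numbers lie in one interval $[(t-1)m,tm]$.

For $m=1$ and $e=0$, Dworkin~\cite{Dwo98} proved that swaps preserve the joint distribution of hits and $\xi$. In that case the map below amounts to the transposition of biwords used by Han~\cite{Han94} for Denert's statistic. For $m>1$ the rooks must also move inside their levels.

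\begin{lem}
\label{move}
If $B'$ is obtained from $B$ by a swap or a transfer in columns $i$ and $i+1$, then there is an explicit bijection $\cP_N\to\cP_N$ which carries the type with respect to $B$ to the type with respect to $B'$, and carries $\xi_B$ to $\xi_{B'}$. It changes only $y_i$ and $y_{i+1}$, and takes $O(1)$ arithmetic operations in either direction.
\end{lem}

\begin{proof}
Write $(y,z)=(y_i,y_{i+1})$, and let $\Lambda$ be the set of levels occupied by the rooks in these two columns. Our map will preserve $\Lambda$. So it will preserve $e$, as well as the status and contribution of every other column.

Let $F=F_i$, and let $\mu_0$ be the number of misses among the two columns. Since $F_{i+1}=F-g_y$, equation~\eqref{eq:xi} gives
\begin{equation}
\label{eq:two}
\xi_i+\xi_{i+1}=F(a)+F(b)+\bigl(y-F(y)\bigr)+\bigl(z-F(z)\bigr)+m(N+e-i+1)\mu_0+w,
\end{equation}
where
$$
w=-y-z+g_y(z)-g_y(b)-m\chi(z>b).
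$$
The move does not change $F(a)+F(b)$, because $F$ is affine on each interval $[(t-1)m,tm]$. With the other columns fixed, the sum of the next two terms depends only on $\Lambda$. Thus it suffices to find, for each $\Lambda$, a bijection on the pairs $(y,z)$ which preserves $\mu_0$ and $w$.

Let $(\alpha_t,\beta_t)$ give the numbers of cells which the two columns of the board have in level $t$. Both $\mu_0$ and $w$ depend on the board only through these pairs for $t\in\Lambda$. Call $t\in\Lambda$ \emph{active} if the move changes $(\alpha_t,\beta_t)$. If no level is active, we use the identity map.

Case 1: Exactly one level $t$ is active. Write $(\alpha,\beta)=(\alpha_t,\beta_t)$, and note that the move preserves $\alpha+\beta$. One of $y,z$ equals $(t-1)m+s$ with $1\le s\le m$. Call the other one $o$.

Suppose $o\ne0$. We claim that, in both boards, both columns fill the level of $o$ if it is below level $t$, and neither meets it if it is above. For a transfer this holds because all four heights lie in $[(t-1)m,tm]$. For a swap we have $\alpha\neq\beta$, so the taller column fills all levels below $t$ and the shorter one meets no level above $t$. The two columns agree in the inactive level of $o$, and the claim follows.

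Hence, whether or not $o=0$, the status of the entry $o$ is the same in either column of either board. Moreover
$$
w+o+(t-1)m=
\begin{cases}
-s-\beta&\text{if the rook of level $t$ is in column $i$,}\\
-s-m\chi(s>\beta)&\text{if it is in column $i+1$.}
\end{cases}
$$
Give the cell containing this rook the number
$$
\nu=
\begin{cases}
\alpha-s+2m\chi(s>\alpha)&\text{in column $i$,}\\
\alpha+\beta-s+m\chi(s>\beta)&\text{in column $i+1$.}
\end{cases}
$$
As in Figure~\ref{nu}, this numbers the $2m$ cells of level $t$ in the two columns by $0,\dots,2m-1$, and the cells of the board are those with $\nu<\alpha+\beta$. In both columns
$$
w+o+(t-1)m=\nu-(\alpha+\beta)-2m\chi(\nu\ge\alpha+\beta).
$$
So we move the rook of level $t$ to the cell having the same number for $B'$, and put the entry $o$ in the other column. This is a bijection preserving $\mu_0$ and $w$.

Case 2: Two levels $t<t'$ are active. The move must be a swap. We may assume $a<b$, using the inverse map otherwise. Then $(\alpha_t,\beta_t)=(\alpha,m)$ and $(\alpha_{t'},\beta_{t'})=(0,\beta)$ for some $\alpha$ and $\beta$. Renaming these two levels as $1$ and $2$ leaves $\mu_0$ alone and changes $w$ by a constant. So by~\eqref{eq:two} it is enough to preserve $\mu_0$ and $\xi_1+\xi_2$ when $N=2$, $e=0$, $B=(\alpha,m+\beta)$, and $B'=(m+\beta,\alpha)$.

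By the cyclic order, on either board $(y,z)\mapsto(\xi_1,\xi_2)$ is a bijection onto $\{0,\dots,2m-1\}\times\{0,\dots,m-1\}$. The same description yields the following criteria.
$$
\begin{array}{c|c|c}
&\mu_0=0&\mu_0=2\\ \hline
B&\xi_1<\alpha\text{ and }\xi_2<\beta&\xi_1\ge m+\alpha\text{ and }\xi_2\ge\beta\\
B'&\xi_1<\beta\text{ and }\xi_2<\alpha&\xi_1\ge m+\beta\text{ and }\xi_2\ge\alpha
\end{array}
$$
Write $(\xi_1,\xi_2)=(\epsilon m+u,v)$ with $\epsilon\in\{0,1\}$ and $0\le u<m$, and send this pair to $(\epsilon m+v,u)$. This involution preserves the sum and exchanges the two rows of the table, so it also preserves $\mu_0$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.6]
\fill[lightgray] (0,0) rectangle (2,2);
\draw (0,0) grid (2,3);
\foreach \x/\y/\n in {0/0/1,0/1/0,0/2/5,1/0/3,1/1/2,1/2/4}
  \draw (\x+.5,\y+.5) node{$\n$};
\draw[->] (3,1.5)--(4,1.5);
\fill[lightgray] (5,0) rectangle (6,1);
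\fill[lightgray] (6,0) rectangle (7,3);
\draw (5,0) grid (7,3);
\foreach \x/\y/\n in {5/0/0,5/1/5,5/2/4,6/0/3,6/1/2,6/2/1}
  \draw (\x+.5,\y+.5) node{$\n$};
\end{tikzpicture}
\caption{\label{nu} The numbering $\nu$ of the active level before and after a transfer, with $m=3$. The cells of the board are shaded.}
\end{center}
\end{figure}

Whenever we swap or transfer below, the placement is carried along by Lemma~\ref{move}.

\subsection{Reduction to singleton boards}

\begin{lem}
\label{single}
Every skyline board in $\sqr_{N,m}$ can be turned into a singleton board with the same shifts by $O(N^2)$ swaps and transfers.
\end{lem}

\begin{proof}
If the board is not singleton, take the lowest level with at least two partial columns. Swap its first partial column to the right until it is next to the second. Then transfer as many cells of that level as possible from the first to the second. One of the two stops being partial, so there are at most $N$ rounds, each with at most $N$ moves. No move changes the number of cells in a level.
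\end{proof}

We will take a singleton board apart one level at a time. The next lemma lets us do so in an order which depends only on the multiset of shifts. Call the largest shift \emph{extreme} if it is positive. If no shift is positive, call the smallest one extreme.

\begin{lem}
\label{extreme}
If $B$ is a singleton board and $\sigma_t$ is extreme, then some column has its height in $[(t-1)m,tm]$.
\end{lem}

\begin{proof}
Suppose there is no such column, and first let $\sigma_t>0$. If $t=N$, then $l_N=\sigma_N>0$, so some column ends in level $N$, a contradiction. If $t<N$, then every column meeting level $t$ also meets level $t+1$, and all but at most one of them fill it. Thus $l_{t+1}>l_t-m$. This says $\sigma_{t+1}>\sigma_t$, contrary to maximality.

Now let $\sigma_t\le0$. If $t=1$, then every column fills level $1$, so $\sigma_1=m$, a contradiction. If $t>1$, then every column filling level $t-1$ also fills level $t$, and at most one column is partial in level $t-1$. Thus $l_{t-1}<l_t+m$. This says $\sigma_{t-1}<\sigma_t$, contrary to minimality.
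\end{proof}

\subsection{Deleting a level}

The following lemma is the central step. It has the form of Carlitz's insertion lemma for the major index~\cite{Car75}; see also~\cite{Han90,LZ26}. What makes it work here is that the column to be deleted is first moved to a position depending on the placement.

\begin{lem}
\label{delete}
Let $B=(b_1,\dots,b_N)$ be a skyline board and $1\le t\le N$. Suppose $(t-1)m\le b_N\le tm$ and none of the first $N-1$ columns is partial in level $t$. Let $B^-$ be the board in $\sqr_{N-1,m}$ obtained by deleting column $N$ and level $t$.

There is an explicit bijection $\pi\mapsto(\pi^-,c)$ from $\cP_N$ onto the following set of pairs: $\pi^-\in\cP_{N-1}$ is arbitrary and, if its type with respect to $B^-$ is $(k,\mu,e)$, then $c$ is the symbol $\emp$ or an integer with $0\le c<m(N+e)$. The number $A=m(\mu+e)+\sigma_t$ satisfies $0\le A\le m(N+e)$, and we have
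$$
\begin{array}{c|c|c}
&\text{type of }\pi&\xi_B(\pi)-\xi_{B^-}(\pi^-)\\ \hline
c<A&(k+1,\mu,e)&c\\
c\ge A&(k,\mu+1,e)&c\\
c=\emp&(k,\mu,e+1)&A+m\mu
\end{array}
$$
The bijection and its inverse take $O(N)$ arithmetic operations.
\end{lem}

\begin{proof}
Keeping the original row numbers, we regard $\pi^-$ as a word $(x_1,\dots,x_{N-1})$ which avoids level $t$. Let $G_i(z)$ count the rows in $\{1,\dots,z\}$ lying neither in level $t$ nor in a level occupied by $x_1,\dots,x_{i-1}$. By~\eqref{eq:xi}, the contribution of column $i$ to $\xi_{B^-}(\pi^-)$ is
$$
\xi_i^-=G_i(b_i)-G_i(x_i)+m(N+e-i)\chi(x_i>b_i).
$$
Each $i<N$ is either \emph{high}, meaning $b_i\ge tm$, or \emph{low}, meaning $b_i\le(t-1)m$. Put
$$
\delta_i=\chi(i\text{ is high})-\chi(x_i>tm)+\chi(x_i>b_i),\qquad h=\delta_1+\dots+\delta_{N-1}.
$$
We have $\delta_i\in\{0,1\}$. Indeed, a high column with $x_i\le tm$ is not a miss, a low column with $x_i>tm$ is a miss, and otherwise the first two terms cancel. Restoring level $t$ in~\eqref{eq:xi} shows that
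\begin{equation}
\label{eq:prefix}
\xi_i=\xi_i^-+m\delta_i
\end{equation}
for any element of $\cP_N$ which has $e$ empty columns and begins with $x_1,\dots,x_i$, on any board beginning with $b_1,\dots,b_i$.

Apart from level $t$, there are $e$ levels unoccupied by $\pi^-$. Suppose $f$ of them are below level $t$, so that $N-t-e+f$ of the $x_i$ exceed $tm$. Let $\rho=b_N-(t-1)m$ and let $H$ be the number of high columns. Then $l_t=mH+\rho$ and $h=H-(N-t-e+f)+\mu$. Therefore
\begin{equation}
\label{eq:A}
A=mh+mf+\rho,\qquad\text{and so}\qquad 0\le mh\le A\le m(h+e+1)\le m(N+e).
\end{equation}
We now split $\cP_N$ into two parts.

Case 1: None of the first $N-1$ columns of $\pi$ has a rook in level $t$. Define $\pi^-$ by $\pi=(x_1,\dots,x_{N-1},y_N)$. Column $N$ has $m(e+1)$ free cells, of which $mf+\rho$ lie in $B$.

If $y_N\neq0$, put $c=mh+\xi_N$. By~\eqref{eq:prefix} this is the increase in the statistic. By the cyclic order, as $y_N$ varies $c$ takes each value with
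$$
mh\le c<m(h+e+1)
$$
exactly once. Column $N$ is a hit precisely when $\xi_N<mf+\rho$, that is, when $c<A$.

If $y_N=0$, put $c=\emp$. Now $\xi_N=mf+\rho$, and each of the $\mu$ misses contributes $m$ more than in~\eqref{eq:prefix} because of the new empty column. The total increase is $mh+mf+\rho+m\mu=A+m\mu$.

Case 2: Some column $j<N$ has a rook in level $t$. Swap the last column to the left until it is in position $j+1$. These swaps do not affect the first $j$ entries of the placement. So, for fixed $j$, they give a bijection preserving the type and the statistic from the placements in question onto the words
$$
(x_1,\dots,x_{j-1},\ tm-u,\ x_j,\ x_{j+1},\dots,x_{N-1})
\quad\text{on the board}\quad
(b_1,\dots,b_{j-1},\ b_j,\ b_N,\ b_{j+1},\dots,b_{N-1}).
$$
Here $0\le u<m$ and $\pi^-=(x_1,\dots,x_{N-1})$ are arbitrary. Such a word has $e$ empty columns.

The columns $i<j$ satisfy~\eqref{eq:prefix}. For $i>j$, the entry $x_i$ stands in position $i+1$ and contributes exactly $\xi_i^-$. All these entries keep their status. For the two remaining columns,~\eqref{eq:xi} gives
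\begin{align*}
\xi_j&=G_j(b_j)-G_j(tm)+u+m(N+e-j)\chi(j\text{ is low}),\\
\xi_{j+1}&=G_j(tm)-G_j(x_j)+m(N+e-j)\chi(x_j>tm).
\end{align*}
The number of misses among these two columns is
$$
\chi(j\text{ is low})+\chi(x_j>tm)=\chi(x_j>b_j)+1-\delta_j.
$$
Hence $\pi$ has one more hit than $\pi^-$ if $\delta_j=1$, and one more miss if $\delta_j=0$. The increase in the statistic, which we take as the definition of $c$, is
$$
c=u+m(\delta_1+\dots+\delta_{j-1})+m(N+e-j)(1-\delta_j).
$$

Fix $\pi^-$. If $j$ is the $r$th index from the left with $\delta_j=1$, then $c=u+m(r-1)$. These choices give each value $0\le c<mh$ once, and $c<A$ by~\eqref{eq:A}. If $j$ is the $r$th index from the right with $\delta_j=0$, then $\delta_1+\dots+\delta_{j-1}+N-j=h+r$, so $c=u+m(h+e+r)$. As $1\le r\le N-1-h$, these choices give each value
$$
m(h+e+1)\le c<m(N+e)
$$
once, and $c\ge A$ by~\eqref{eq:A}.

Together the two cases produce every permitted value of $c$ exactly once for each $\pi^-$, so the map is a bijection. In either direction one computes the $\delta_i$, treats one column, and performs fewer than $N$ swaps.
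\end{proof}

\subsection{Bijections with codes}

The table in Lemma~\ref{delete} refers to the board only through one shift. This suggests a common target for all boards in an equivalence class.

\begin{defn}
\label{code}
A \emph{code} of length $N$ is a word $(c_1,\dots,c_N)$ in which each $c_n$ is $\emp$ or an integer with $0\le c_n<m(n+e)$, where $e$ is the number of earlier letters equal to $\emp$.

Given a multiset of $N$ integers, let $\sigma^{(N)},\sigma^{(N-1)},\dots,\sigma^{(1)}$ list its positive elements in weakly decreasing order, followed by the others in weakly increasing order. Read the code from left to right. If $\mu$ misses and $e$ letters $\emp$ precede $c_n$, put $A_n=m(\mu+e)+\sigma^{(n)}$. An integer letter $c_n$ has weight $c_n$. It is a \emph{hit} if $c_n<A_n$ and a \emph{miss} otherwise. A letter $c_n=\emp$ has weight $A_n+m\mu$. The \emph{type} of the code gives its numbers of hits, misses, and letters $\emp$. Its \emph{weight} is the sum of the weights of its letters.
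\end{defn}

\begin{lem}
\label{encode}
For each skyline board $B$ in $\sqr_{N,m}$ there is an explicit bijection $\Phi_B$ from $\cP_N$ to the codes of length $N$. When codes are read using the multiset of shifts of $B$, it preserves the type and carries $\xi_B$ to the weight. Both $\Phi_B$ and its inverse take $O(N^2)$ arithmetic operations.
\end{lem}

\begin{proof}
Apply Lemma~\ref{single} once, so that $B$ may be assumed singleton. We use induction on $N$, the case $N=0$ being trivial.

Let $t$ be the lowest level whose shift is extreme, so that $\sigma_t=\sigma^{(N)}$. Choose the column which is partial in level $t$ if there is one. Otherwise choose the last column of height $(t-1)m$ or $tm$, which exists by Lemma~\ref{extreme}. Swap the chosen column to position $N$. Lemma~\ref{delete} now applies and produces a pair $(\pi^-,c)$. Let $\Phi_B(\pi)$ be $\Phi_{B^-}(\pi^-)$ followed by $c$.

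The board $B^-$ is singleton. Each level below $t$ loses $m$ cells and has one level fewer above it. Each level above $t$ keeps its cells and the number of levels above it. So the shifts of $B^-$ are $\sigma^{(N-1)},\dots,\sigma^{(1)}$, and the assertions about bijectivity, type, and weight follow from Lemma~\ref{delete} by induction.

Each of the $N$ stages takes $O(N)$ operations. The boards at which the stages begin depend only on $B$, so they can be computed first and the stages undone in reverse order.
\end{proof}

Our main theorem now follows by encoding with one board and decoding with the other.

\begin{thm}
\label{main}
Let $B$ and $B'$ be $m$-level rook equivalent Ferrers boards, or more generally skyline boards, in $\sqr_{N,m}$. Then $\Gamma_{B,B'}=\Phi_{B'}^{-1}\circ\Phi_B$ is a bijection $\cP_N\to\cP_N$ with the following properties.
\begin{enumerate}
\item[(a)] The type of $\Gamma_{B,B'}(\pi)$ with respect to $B'$ equals the type of $\pi$ with respect to $B$, and
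$$
\xi_{B'}(\Gamma_{B,B'}(\pi))=\xi_B(\pi).
$$
\item[(b)] For every $k$, it restricts to an $\inv_m$-preserving bijection between the placements of $k$ rooks on $B$ and on $B'$, and to a $\xi$-preserving bijection $H^{(m)}_{k,N}(B)\to H^{(m)}_{k,N}(B')$.
\item[(c)] The map $\Gamma_{B,B}$ is the identity, and $\Gamma_{B',B''}\circ\Gamma_{B,B'}=\Gamma_{B,B''}$ for every skyline board $B''$ in $\sqr_{N,m}$ equivalent to $B$.
\item[(d)] It is computed with $O(N^2)$ arithmetic operations, where the implied constant is independent of $m$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{factor} the two boards have the same multiset of shifts, so they assign the same type and weight to every code. Lemma~\ref{encode} gives (a) and (d). Part (b) consists of the cases $\mu=0$ and $e=0$ of (a), and (c) is immediate from the definition.
\end{proof}

For an example take $m=2$, $N=3$, $B=(1,3,3)$, and $B'=(0,2,5)$. Both boards have shifts $\{0,0,1\}$, and $B$ is not singleton. The placement $\pi=(5,3,2)$ has two hits and $\xi_B(\pi)=2$. Its encoding runs as follows.
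$$
\begin{array}{l|c|c|c|c|c|c}
\text{step}&\text{start}&\text{transfer}&\text{swap}&\text{swap}&\text{delete, }c_3=1&\text{delete, }c_2=0\\ \hline
\text{board}&(1,3,3)&(1,2,4)&(2,1,4)&(2,4,1)&(0,2)&(0)\\
\text{placement}&(5,3,2)&(5,2,4)&(1,5,4)&(1,4,5)&(3,2)&(1)
\end{array}
$$
The last deletion gives $c_1=1$, so the code is $(1,0,1)$. Decoding with $B'$ yields $(5,2,3)$, which again has two hits and statistic $2$.

\section{$p,q$-Analogues}
\label{sec:pq}

\subsection{The $p$-weight and the defect}

In this section $B=(b_1,\dots,b_N)$ is a Ferrers board and all rooks lie on $B$. Suppose $\pi$ has rooks in columns $i_1,\dots,i_k$, and let $\beta(\pi)$ count the free cells lying below a rook in its column. Briggs and Remmel~\cite{BR06} define the \emph{$p$-weight} and the \emph{$p,q$-rook numbers} by
$$
\wt_m(\pi)=\beta(\pi)-m(i_1+\dots+i_k),\qquad
r_{k,m}(B;p,q)=\sum_\pi p^{\wt_m(\pi)}q^{\inv_m(\pi)},
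$$
the sum being over placements of $k$ rooks on $B$. Equivalent boards need not have the same $p,q$-rook numbers~\cite[Section~6.2]{BLRS16}, so we must first find the right equivalence relation.

The \emph{defect} of a cell of $B$ in column $i$ is the number of cells outside $B$ which lie in its level and in columns $i+1,\dots,N$. Let $\df(\pi)$ be the sum of the defects of the rooks. Each cell of $B$ is of exactly one of four kinds: a rook, a cell counted by $\beta$, a cell counted by $\inv_m$, or a cell which is not free. There are $\sum_j m(N-i_j)-\df(\pi)$ cells of the last kind. Hence
\begin{equation}
\label{eq:def}
\wt_m(\pi)+\inv_m(\pi)=\#B-k-mNk+\df(\pi).
\end{equation}
In particular, if $B$ is non-empty then the least total degree in $r_{1,m}(B;p,q)$ is $\#B-1-mN$, while $r_{1,m}(B;1,1)=\#B$. So non-empty boards with equal $p,q$-rook numbers have equally many columns. Adding a column of height zero on the left multiplies $r_{k,m}(B;p,q)$ by $p^{-mk}$. Thus nothing is lost by assuming that both boards are written with $N$ columns and lie in $\sqr_{N,m}$.

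\begin{defn}
Suppose the columns which are partial in level $t$ have $\rho_1,\dots,\rho_r$ cells in that level, from left to right. The \emph{fringe} $\phi_t$ is $(\rho_1,\dots,\rho_r)$ if $r\ge2$, and is the empty sequence if $r\le1$. The \emph{label} of level $t$ is the pair $(\sigma_t,\phi_t)$.
\end{defn}

Order the cells in a level of $B$ column by column from the left, reading each column downward. If the fringe is $\phi$, their defects are the initial terms of a sequence $d_\phi(0),d_\phi(1),\dots$ which consists of $\rho_i$ copies of $\sum_{j>i}(m-\rho_j)$ for $i=1,\dots,r-1$, followed by zeros. Let $f(\phi)$ be its number of non-zero terms. The sequence $d_\phi$ determines $\phi$. It is zero exactly when $\phi$ is empty. Otherwise its distinct positive values have multiplicities $\rho_1,\dots,\rho_{r-1}$, and the least of them is $m-\rho_r$.

\subsection{Sorting the levels}

Let $L=((a_1,\psi_1),\dots,(a_N,\psi_N))$ be any sequence of labels. An \emph{$L$-word} is a word $(s_1,\dots,s_N)$ in which $s_i$ is $\emp$ or an integer with $0\le s_i<me_i+a_i$, where $e_i$ counts the earlier letters $\emp$. An integer letter has weight $s_i$ and defect $d_{\psi_i}(s_i)$. A letter $\emp$ has weight $me_i+a_i$ and defect $0$. The weight and defect of a word are the sums over its letters. Call $L$ \emph{admissible} if $me_i+a_i\ge f(\psi_i)$ for every $L$-word and every $i$.

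\begin{lem}
\label{words}
Let $L$ list the labels of a Ferrers board $B$ from level $N$ down to level $1$. Then $L$ is admissible. There is an explicit bijection from the placements of $k$ rooks on $B$ to the $L$-words with $k$ integer letters, which carries $\inv_m$ to the weight and $\df$ to the defect.
\end{lem}

\begin{proof}
Build a placement from the top level down. Call a cell of $B$ in level $t$ \emph{open} if its column has no rook in a higher level. A column with such a rook fills level $t$. So if $e$ of the levels above $t$ are unoccupied, then level $t$ has $l_t-m(N-t-e)=me+\sigma_t$ open cells. They include all cells in partial columns, which come first in our order. In particular there are at least $f(\phi_t)$ of them.

Record $\emp$ if level $t$ receives no rook, and otherwise record the number $s$ of open cells preceding its rook. This is a bijection onto the $L$-words, and $L$ is admissible. The cells of level $t$ counted by $\inv_m$ are all the open cells in the first case, and the $s$ preceding ones in the second. Since only cells of full columns were skipped, the rook has defect $d_{\phi_t}(s)$.
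\end{proof}

\begin{lem}
\label{sort}
Let $L$ be admissible, with labels $(a,\psi)$ and $(a',\psi')$ in positions $i$ and $i+1$, and suppose $a-f(\psi)\le a'-f(\psi')$. Let $L'$ be obtained by exchanging these labels. Then $L'$ is admissible, and there is an explicit bijection from $L$-words to $L'$-words preserving the weight, the defect, and the number of integer letters.
\end{lem}

\begin{proof}
Fix the first $i-1$ letters, and put $A=me_i+a$ and $A'=me_i+a'$. Admissibility gives $A\ge f(\psi)\ge0$, and then the hypothesis gives $A'\ge f(\psi')\ge0$. Change the letters in positions $i$ and $i+1$ by the rules
\begin{gather*}
(\emp,\emp)\mapsto(\emp,\emp),\qquad (s,s')\mapsto(s',s),\\
(s,\emp)\mapsto(\emp,s),\qquad(\emp,s')\mapsto(s',\emp),\qquad(\emp,A'+u)\mapsto(\emp,A+u),
\end{gather*}
where $0\le s<A$, $0\le s'<A'$, and $0\le u<m$. The left sides list each possibility for $L$ once, and the right sides do the same for $L'$. On both sides, the weights in the five rules are
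$$
A+A'+m,\qquad s+s',\qquad s+A',\qquad A+s',\qquad A+A'+u.
$$
In the first four rules each integer stays with its label, so the defect is preserved. In the last rule both defects vanish, because $A'\ge f(\psi')$ and $A\ge f(\psi)$. The number of letters $\emp$ is unchanged, so all later letters keep their ranges and weights.

The same two inequalities show that $L'$ satisfies the admissibility condition in positions $i$ and $i+1$. In the other positions the condition is inherited from $L$ through the bijection.
\end{proof}

\begin{thm}
\label{pq}
For Ferrers boards $B$ and $B'$ in $\sqr_{N,m}$, the following are equivalent.
\begin{enumerate}
\item[(a)] We have $r_{k,m}(B;p,q)=r_{k,m}(B';p,q)$ for all $k$.
\item[(b)] The boards have the same multiset of labels.
\item[(c)] There is a bijection between the placements on $B$ and on $B'$ which preserves the number of rooks, $\inv_m$, and $\wt_m$.
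\end{enumerate}
When they hold, there is an explicit such bijection taking $O(N^2)$ arithmetic operations.
\end{thm}

\begin{proof}
Assume (b). Order labels $(a,\psi)$ by decreasing value of $a-f(\psi)$, breaking ties lexicographically. The label sequence of either board can be sorted by at most $\binom N2$ exchanges, always taking the leftmost adjacent pair which is out of order. Lemma~\ref{sort} applies to each exchange, and both boards reach the same sequence. With Lemma~\ref{words}, this gives a bijection preserving the number of rooks, $\inv_m$, and $\df$, in $O(N^2)$ operations. The shifts determine $\#B$, so it preserves $\wt_m$ by~\eqref{eq:def}. Thus (b) implies (c), and clearly (c) implies (a).

To deduce (b) from (a), we use a level-by-level form of the factorization in~\cite[Theorem~3.3]{BLRS14}. Let $R_k(q,u)$ be the sum of $q^{\inv_m(\pi)}u^{\df(\pi)}$ over the placements of $k$ rooks on $B$. By~\eqref{eq:def},
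$$
r_{k,m}(B;p,q)=p^{\#B-k-mNk}R_k(q/p,p),
$$
so the $p,q$-rook numbers determine the $R_k$. Put $[z]=(1-q^z)/(1-q)$, and set
$$
P_e=\prod_{j=0}^{e-1}[x-jm],\qquad D_\psi=\sum_{s\ge0}q^s\bigl(u^{d_\psi(s)}-1\bigr).
$$
Consider a prefix of an $L$-word with $e$ letters $\emp$, where $L$ is as in Lemma~\ref{words}, and let $(a,\psi)$ be the next label. By admissibility, the possible integer letters in the next position have generating function $[me+a]+D_\psi$, while $\emp$ contributes $q^{me+a}$. Now
$$
\bigl([me+a]+D_\psi\bigr)P_e+q^{me+a}P_{e+1}=\bigl([x+a]+D_\psi\bigr)P_e,
$$
so induction on the length of the prefix gives
$$
\sum_{k=0}^N R_k(q,u)P_{N-k}=\prod_{t=1}^N\bigl([x+\sigma_t]+D_{\phi_t}\bigr).
$$
View this as a polynomial in the indeterminate $q^x$ over $\mathbb{Q}(q,u)$. Its roots are $q^{-\sigma_t}\bigl(1+(1-q)D_{\phi_t}\bigr)$. Setting $u=1$ in a root recovers $\sigma_t$. The root then determines $D_{\phi_t}$, hence $d_{\phi_t}$, hence $\phi_t$. So the $R_k$ determine the multiset of labels.
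\end{proof}

For singleton boards every fringe is empty, and (b) is just $m$-level rook equivalence. For a non-singleton example with $m=2$, the boards $(1,3,3)$ and $(1,1,5)$ each have a level with shift $0$ and fringe $(1,1)$, and levels with shifts $0$ and $1$ and empty fringe. So they have the same $p,q$-rook numbers. The board $(0,2,5)$ is $2$-level rook equivalent to them but has different $p,q$-rook numbers.

\section{Arbitrary boards}
\label{sec:hard}

One would like to drop the hypothesis on the shape of the boards altogether. Equivalent boards always admit some bijection, so the question is whether it can be computed efficiently. We show that it cannot, under a standard assumption. The strategy of ruling out a combinatorial construction through the hardness of an equality is that of Ikenmeyer, Pak, and Panova~\cite{IPP24}.

Boards are now given as arrays of zeros and ones. The class $\CEP$ consists of the problems of deciding whether two functions in $\#\mathsf{P}$ agree on a given input. Hardness refers to polynomial-time many-one reductions. For a graph $G$ with edge weights $\omega$, let $\PM(G)$ be the sum, over its perfect matchings, of the products of their edge weights.

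\begin{thm}[{Curticapean~\cite[Section~1.2 and the proof of Theorem~3]{Cur16}}]
\label{curt}
It is $\CEP$-hard to decide whether $\PM(G)=0$ for a graph $G$ with edge weights $\pm1$.
\end{thm}

For a rectangular matrix $M$, put $\per M=\sum_\iota\prod_i M_{\iota(i),i}$, where $\iota$ ranges over the injections from its columns to its rows.

\begin{lem}
\label{per}
It is $\CEP$-hard to decide whether $\per M=0$ for a rectangular matrix $M$ with at least two columns and entries in $\{-1,0,1\}$.
\end{lem}

\begin{proof}
Let $G=(V,E)$ be as in Theorem~\ref{curt}, where we may assume $\#V$ is even and positive. Give $M$ two rows $v,v^*$ for each vertex $v$ and two rows $\epsilon^+,\epsilon^-$ for each edge $\epsilon$. Its columns are as follows, with all unmentioned entries zero. A vertex $v$ has one column, with $-1$ in row $v$ and $1$ in row $v^*$. An edge $\epsilon=\{v,v'\}$ has two columns, each with $1$ in row $\epsilon^+$ and $-1$ in row $\epsilon^-$. In addition, the first has $1$ in row $v$ and the second has $\omega(\epsilon)$ in row $v'$.

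Group the terms of $\per M$ according to which edge columns are sent to vertex rows. An edge contributes the factor $\omega(\epsilon)$ if both of its columns are, $0$ if exactly one is, and $-2$ if neither is. The column of a vertex $v$ contributes $1$ if row $v$ is taken by an edge column, and $0$ otherwise. Hence $\per M=(-2)^{\#E-\#V/2}\PM(G)$.
\end{proof}

The difficulty is that rook equivalence involves all the rook numbers at once. We make all but one of them agree by using the parity gadget of Cai, F\"urer, and Immerman~\cite{CFI92}. This gadget was applied to perfect matchings by Dawar and Wilsenach~\cite{DW20}, and to hardness of counting by Curticapean~\cite{Cur24}.

\begin{lem}
\label{cfi}
From a matrix $M$ with $n\ge2$ columns and entries in $\{-1,0,1\}$, one can construct in polynomial time boards $B$ and $B'$ such that
$$
\sum_k\bigl(r_{k,1}(B)-r_{k,1}(B')\bigr)x^k=2^{n+1}(\per M)\,x^{4n}.
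$$
\end{lem}

\begin{proof}
For $\tau\in\{0,1\}^n$ we define a board $B_\tau$, reading the index $i$ modulo $n$. For each $i$ there are two pairs of columns, $U_i^0,U_i^1$ and $V_i^0,V_i^1$. For each $i$ there is also a \emph{block} of four rows, one for each $(\alpha,\beta,\gamma)\in\{0,1\}^3$ with $\alpha+\beta+\gamma\equiv\tau_i\pmod 2$. That row has its cells in columns $U_{i-1}^\alpha$, $U_i^\beta$, and $V_i^\gamma$. Finally, each row $j$ of $M$ gives an \emph{extra row}, which has a cell in column $V_i^0$ whenever $M_{j,i}=1$ and in column $V_i^1$ whenever $M_{j,i}=-1$.

Exchanging columns $U_i^0$ and $U_i^1$ has the effect of changing both $\tau_i$ and $\tau_{i+1}$. So the rook numbers of $B_\tau$ depend only on the parity of $|\tau|=\sum_i\tau_i$. Let $B$ and $B'$ be such boards with $|\tau|$ even and odd, respectively. It suffices to prove
\begin{equation}
\label{eq:alt}
\sum_\tau(-1)^{|\tau|}\sum_k r_{k,1}(B_\tau)x^k=4^n(\per M)\,x^{4n}.
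\end{equation}

Classify placements by their restriction $\pi$ to the extra rows and by the sets $S_i$ of columns used by the rooks in block $i$. Let $n_{\tau_i}(S_i)$ count the placements in block $i$ which use exactly the columns in $S_i$. The left side of~\eqref{eq:alt} equals
$$
\sum_{\pi,S_1,\dots,S_n}x^{\#\pi+\#S_1+\dots+\#S_n}\prod_{i=1}^n\bigl(n_0(S_i)-n_1(S_i)\bigr),
$$
where $S_i$ is a subset of the three pairs of columns meeting block $i$, and the $S_i$ are disjoint from one another and from the columns of $\pi$.

If $S_i$ contains both or neither of the columns in one of its three pairs, then exchanging those columns shows that $n_0(S_i)=n_1(S_i)$. So we may assume $S_i=\{U_{i-1}^\alpha,U_i^\beta,V_i^\gamma\}$ for some $\alpha,\beta,\gamma$. If $\alpha+\beta+\gamma\equiv\tau_i$, then one row of the block meets all three columns, and each column meets one further row of its own. This gives $4$ placements. Otherwise one row meets none of the columns and the other rows meet the three different pairs of them, which gives $2$ placements. Hence
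$$
n_0(S_i)-n_1(S_i)=2(-1)^{\alpha+\beta+\gamma}.
$$

Now fix $\pi$ and sum the signs one pair of columns at a time. Blocks $i$ and $i+1$ must use different columns among $U_i^0,U_i^1$, so this pair contributes $-2$. The pair $V_i^0,V_i^1$ admits no choice if $\pi$ uses both of its columns, and contributes $1-1=0$ if $\pi$ uses neither. If $\pi$ uses exactly one of them, in extra row $j$, then block $i$ uses the other and the pair contributes $-M_{j,i}$. Thus the surviving $\pi$ correspond to the non-zero terms of $\per M$, and the exponent of $x$ is $4n$. The total coefficient is $2^n(-2)^n(-1)^n\per M$, as required.
\end{proof}

\begin{thm}
\label{hard}
For each fixed $m\geq1$, deciding whether two boards are $m$-level rook equivalent is $\CEP$-complete.

Furthermore, suppose there is a polynomial-time algorithm with input $(B,B',\pi)$ which, for every pair of $m$-level rook equivalent boards, computes a bijection from the placements on $B$ to those on $B'$ preserving the number of rooks. Then the polynomial hierarchy collapses to its second level.
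\end{thm}

\begin{proof}
Equivalence holds exactly when
$$
\sum_k\bigl(r_{k,m}(B)^2+r_{k,m}(B')^2\bigr)=2\sum_k r_{k,m}(B)r_{k,m}(B').
$$
Both sides are in $\#\mathsf{P}$, so the problem is in $\CEP$. Hardness for $m=1$ follows from Lemmas~\ref{per} and~\ref{cfi}. For general $m$, put each row of those boards in a level of its own.

Suppose the algorithm exists. Run it on arbitrary pairs of boards, stopping it when its time bound expires. If two boards are inequivalent, name them so that $r_{k,m}(B)>r_{k,m}(B')$ for some $k$. Then either some placement of $k$ rooks on $B$ is not sent to a placement of $k$ rooks on $B'$, or two of them have the same image. Such a failure can be verified in polynomial time, and none occurs for equivalent boards. So equivalence is in $\mathsf{coNP}$, whence $\CEP\subseteq\mathsf{coNP}$.

Toda's theorem~\cite{Tod91} states that $\mathsf{PH}\subseteq\mathsf{P}^{\#\mathsf{P}}$. The answer to a $\#\mathsf{P}$ query can be guessed and then checked by a $\CEP$ query. Therefore $\mathsf{PH}\subseteq\mathsf{NP}^{\CEP}\subseteq\mathsf{NP}^{\mathsf{coNP}}=\Sigma_2^{\mathsf p}$.
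\end{proof}

\section{Other results and open problems}
\label{sec:other}

\subsection{Symmetry of the $q$-hit numbers}

For $m=1$, Dworkin~\cite{Dwo98} and Haglund~\cite{Hag98} proved that the $q$-hit numbers are palindromic; see Lee and Sung~\cite{LS26} for a recent extension in another direction. Codes make this symmetry bijective for every $m$.

\begin{cor}
For each skyline board $B$ in $\sqr_{N,m}$ there is an explicit involution $\pi\mapsto\pi'$ on $H^{(m)}_{k,N}(B)$ such that
$$
\xi_B(\pi)+\xi_B(\pi')=\#B+m\binom{N+1}{2}-N-mNk.
$$
\end{cor}

\begin{proof}
The code of $\pi$ has no letter $\emp$, and $0\le A_n\le mn$ by Lemma~\ref{delete}. Replace each hit $c_n$ by $A_n-1-c_n$ and each miss $c_n$ by $A_n+mn-1-c_n$. By induction on $n$, this preserves $A_n$ and the status of $c_n$. So it is an involution on the codes of type $(k,N-k,0)$.

Add the weights of the two codes. Position $n$ supplies $\sigma^{(n)}-1$. A miss in position $n$ supplies a further $mn$, and also adds $m$ to each of $A_{n+1},\dots,A_N$, for a total of $mN$. The sum is therefore $\sum_t\sigma_t-N+mN(N-k)$, and $\sum_t\sigma_t=\#B-m\binom N2$.
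\end{proof}

\subsection{The $p,q$-hit numbers}

Write $[n]_{p,q}=(p^n-q^n)/(p-q)$. The \emph{$p,q$-hit numbers} of~\cite{BR06} are the coefficients of the powers of $x$ in
\begin{equation}
\label{eq:hit}
\sum_{k=0}^N r_{k,m}(B;p,q)\,p^{m\left(\binom{k+1}{2}+k(N-k)\right)}\prod_{j=1}^{N-k}[mj]_{p,q}\prod_{j=N-k+1}^N\bigl(x-q^{mj}p^{m(N-j)}\bigr).
\end{equation}
(The term $k(N-k)$ is misprinted as $k(m-k)$ in the arXiv version of~\cite{BLRS16}.) Briggs and Remmel proved that they have non-negative coefficients for singleton Ferrers boards. The papers~\cite{BLRS14,BLRS16} ask which other Ferrers boards have this property. There are none.

\begin{thm}
If a Ferrers board $B$ in $\sqr_{N,m}$ is not singleton, then one of its $p,q$-hit numbers has a negative coefficient.
\end{thm}

\begin{proof}
Give $p$ and $q$ degree $1$ and give $x$ degree $mN$. By~\eqref{eq:def}, the contribution of a placement $\pi$ to~\eqref{eq:hit} is homogeneous of degree $D+\df(\pi)$, where $D=\#B-N+m\binom{N+1}2$. Since $B$ is not singleton, some placement has defect $d>0$. Let $Q$ be the component of~\eqref{eq:hit} of degree $D+d$.

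If $k$ is the largest number of rooks in a placement of defect $d$, then no cancellation occurs in the coefficient of $x^k$ in $Q$. So $Q\ne0$. Every placement of defect $d$ has a rook, so $Q$ is divisible by $x-q^{mN}$ and vanishes at $p=q=x=1$. Thus $Q$ has a negative coefficient.
\end{proof}

So no pair of statistics on hit sets can generate the $p,q$-hit numbers of a non-singleton board. For a singleton Ferrers board all defects vanish and~\eqref{eq:hit} is homogeneous. The power of $p$ is then determined by the number of hits and the power of $q$, which is $\xi$ by Briggs's theorem~\cite{Bri03}. In that case Theorem~\ref{main} preserves both powers.

\subsection{Open problems}

The bijections of Theorems~\ref{main} and~\ref{pq} are constructed differently. For non-singleton boards with the same labels, is there one natural construction with the properties of both?

Our results also leave a gap between skyline boards and arbitrary boards. It would be interesting to know on which side skew Ferrers boards lie. Is there a polynomial-time bijection between the placements on any two rook equivalent skew Ferrers boards?

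\end{document}
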